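# Tracelets as families of subobjects: a short proof of the Behr–Kock theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behr and Kock assemble the tracelets of double-pushout rewriting into a symmetric monoidal decomposition space. Its incidence algebra is a cocommutative Hopf algebra, namely the enveloping algebra of the primitive tracelets. We give a complete elementary proof. A tracelet is encoded as one object covered by a list of pairs of subobjects. Composition becomes union, and shift equivalence becomes reordering of the list. No concurrency or associativity theorem is used, and the proof works over every commutative ring.

## 1. The theorem

### Definitions

As in [1], let $\mathbf C$ be an essentially small adhesive category with a strict initial object $\varnothing$, in which each object has finitely many subobjects. We draw time from left to right.

A *rule* is a span of monos $I\leftarrow K\to O$. It is *trivial* if all three objects are initial. A *derivation* consists of a chain of monos
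$$W_0\leftarrow D_1\to W_1\leftarrow\cdots\leftarrow D_n\to W_n$$
and, for each $t$, a rule mapping monically to the $t$-th span so that both squares are pushouts. Its *input* is $W_0$, its *output* is $W_n$, and its *evaluation* is the composite span. An *extension* of a derivation is a second chain receiving monos from the first, with all squares pushouts. It is a derivation with the same rules.

An *overlap* of derivations $T,T'$ is an isomorphism class of spans of monos
$$\mu=(\operatorname{out}T\leftarrow M\to\operatorname{in}T').$$
Let $N$ be its pushout. The overlap is a *match* if $T$ has an extension ending with $\operatorname{out}T\to N$ and $T'$ has an extension starting with $\operatorname{in}T'\to N$. The concatenation of these extensions is the composite $T'\circ_\mu T$. We write $\sqcup$ for composition along $M=\varnothing$.

*Tracelets* are defined recursively. A rule is a tracelet, and so is $r\circ_\mu T$ for a rule $r$ and a tracelet $T$. The only tracelet of length zero is $\varnothing$.

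Suppose that the two legs of a match $\mu$ factor through the apexes of the evaluations of $T$ and $T'$. Then $M$ also defines an overlap $\bar\mu$ in the opposite order. A *shift* replaces $T'\circ_\mu T$ by $T\circ_{\bar\mu}T'$. Section 5 of [1] allows all these shifts, while Section 4 considers those with $M=\varnothing$. We call these the *full* and *restricted* versions, and treat both together.

Let $\equiv$ be generated by isomorphisms, shifts, and adjoining a trivial rule. A nontrivial class is *primitive* if it is not a $\sqcup$-product of two nontrivial classes. Let $\mathbf Z_k$ be the groupoid of tracelets without trivial steps, cut into $k$ consecutive and possibly empty pieces, modulo shifts within the pieces.

Three points left implicit in [1] need to be fixed.

* **Shifts apply inside longer composites**, with the other overlaps kept. In particular, primitive tracelets are also taken modulo shifts. Otherwise the product below is not well defined. For example, in finite sets let $a$ create one element, let $b$ create two, and let $c$ delete three. Since $a\sqcup b\equiv b\sqcup a$, the fully matched sequences $(a,b,c)$ and $(b,a,c)$ must be identified.
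* **Morphisms of $\mathbf Z_k$** are composites of isomorphisms and shifts. Two are equal if they induce the same bijection of steps and the same isomorphisms of rules.
* **Sets of matches are finite**, as the product requires. This is equivalent to all objects of $\mathbf C$ having finite automorphism groups. Indeed, an overlap is an isomorphism between two subobjects. Conversely, creating $V$ and then deleting $V$ admits a different match for each automorphism of $V$.

**Theorem.** *Fix either version of shift and a commutative ring $\mathbb K$.*

1. *$\mathbf Z_\bullet$ is a locally finite decomposition space, symmetric monoidal under $\sqcup$. Each $\mathbf Z_k$ is the free symmetric monoidal groupoid on its primitive objects, compatibly with the simplicial structure.*
2. *The free $\mathbb K$-module $H$ on the $\equiv$-classes is a cocommutative Hopf algebra under*
$$T'\diamond T=\sum_{\text{matches }\mu}T'\circ_\mu T,\qquad 
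\Delta\Big(\bigsqcup_{j\in J}T_j\Big)=\sum_{J'\subseteq J}\ \bigsqcup_{j\in J'}T_j\otimes\bigsqcup_{j\notin J'}T_j,$$
*where the $T_j$ are primitive. It is the incidence algebra of $\mathbf Z_\bullet$, and it is connected for the filtration by the number of primitive factors.*
3. *The primitive classes span a Lie subalgebra $L$, and $\mathcal U(L)\to H$ is an isomorphism of Hopf algebras.*
4. *The groupoids $\mathbf X_n$ of all tracelets of length $n$ form a decomposition space.*

### Previous work and what is new

Over a field, the theorem is due to Behr and Kock [1]. It builds on the Hopf algebra of rule diagrams for graphs of Behr, Danos, Garnier and Heindel [3]. The extended abstract [1], which sketches or omits several proofs, is the only treatment of the general theorem that I know.

Its route has four stages:

1. Construct $\mathbf X_\bullet$ using the concurrency theorem, the associativity theorem [4] and tracelet surgery [2].
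2. Apply a left Kan extension, using a theorem of Hackney and Kock [7].
3. Pass to the quotient by shifts.
4. Invoke Poincaré–Birkhoff–Witt.

Later work [5, 6] treats rule composition and rule algebras through fibrations and double categories.

The proof below uses none of these results. It constructs $\mathbf Z_\bullet$ directly, and part 4 is not needed for parts 1–3. The new ingredient is a nonrecursive description of tracelets and their matches (§2), in which the existence of all the required pushout complements becomes one condition that does not mention the order of the steps. The remaining arguments are bijections and a triangularity argument.

Several ideas are borrowed. Recording a derivation inside its colimit comes from graph processes [11], adhesive processes [12] and subobject transformation systems [13]. The correspondence between processes and shift classes of derivations is known in that setting [12]; we prove the version we need. Birkhoff's theorem was applied to adhesive categories in [14]. Layerings come from the directed restriction species of Gálvez-Carrillo, Kock and Tonks [10].

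## 2. Tracelets are histories

We use only these basic facts about adhesive categories [8].

* Pushouts along monos exist and are pullbacks, and monos are stable under pushout.
* The union of two subobjects is their pushout over their intersection, and subobject lattices are distributive.

They give the **square criterion**: a commutative square of monos is a pushout exactly when it has the form $V\cap V'\subseteq V,V'\subseteq V\cup V'$. By strictness, $\varnothing$ is the least subobject of every object.

Call the join-irreducible subobjects of $U$ its *cells*. By Birkhoff's representation of finite distributive lattices [15], the subobjects of $U$ are the down-closed sets of cells, with ordinary union and intersection. We therefore calculate with sets of cells. For a graph, the cells are the vertices and the edges, with each edge lying above its endpoints.

Consider an object $U$, a finite linearly ordered set $E$ of *events*, and subobjects $I_e,O_e\subseteq U$ for $e\in E$. Put
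$$S_e=I_e\cup O_e,\qquad K_e=I_e\cap O_e.$$
The event $e$ *touches* the cells of $S_e$, *creates* those of $S_e\setminus I_e$, and *deletes* those of $S_e\setminus O_e$.

For $A\subseteq E$, put $U_A=\bigcup_{e\in A}S_e$. Let $I_A$ be the set of cells of $U_A$ that no event of $A$ creates, and $O_A$ the set of those that no event of $A$ deletes. Put $K_A=I_A\cap O_A$.

**Definition.** These data form a *history* if:

* **(H0)** $U_E=U$.
* **(H1)** A cell can be created only by the first event touching it, and deleted only by the last. Equivalently, $S_e\cap S_f\subseteq O_e\cap I_f$ whenever $e<f$.
* **(H2)** $I_E$ and $O_E$ are subobjects.

For graphs, (H2) says that there are no dangling edges at the start or at the end. The axioms are invariant under *time reversal*, which reverses the order and exchanges $I$ with $O$.

**Lemma 1 (restriction).** *Let $P$ be a history. Suppose that $A\subseteq E$ is an interval, or that $U_A\cap U_{E\setminus A}=\varnothing$. Then the events of $A$ form a history $P|_A$ on $U_A$.*

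*Proof.* By time reversal, it suffices to show that $O_A$ is down-closed. Let $y\le x$ be cells of $U_A$, with $y$ deleted by $f\in A$. We must show that an event of $A$ deletes $x$.

By (H2), some $g\in E$ deletes $x$. This event touches $y$, so $g\le f$. Some $e\in A$ touches $x$, so $e\le g$ and $S_e\cap S_g\neq\varnothing$. Under either hypothesis, $g\in A$. ∎

**The derivation of a history.** Number the events $1,\dots,n$. Let $W_t$ consist of the cells that are neither created by an event $>t$ nor deleted by an event $\le t$. By (H1),
$$W_t=(I_E\cup U_{\le t})\cap(O_E\cup U_{>t}),$$
so $W_t$ is a subobject. Put $D_t=W_{t-1}\cap W_t$.

The sets $W_{t-1}$ and $W_t$ agree outside $S_t$. By (H1), they meet $S_t$ in $I_t$ and $O_t$ respectively. Hence
$$W_{t-1}=D_t\cup I_t,\qquad W_t=D_t\cup O_t,\qquad D_t\cap I_t=K_t=D_t\cap O_t.$$
By the square criterion, this is a derivation $T(P)$ with rules $I_t\supseteq K_t\subseteq O_t$. Since $\bigcap_t W_t=K_E$, its evaluation is $I_E\supseteq K_E\subseteq O_E$.

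**Gluing.** Let $P,Q$ be histories with event sets $A,B$, and let $\mu=(O_A\leftarrow M\to I_B)$ be an overlap. Define $Q\circ_\mu P$ to be the pushout $U=U_A+_MU_B$ with events $E=A\sqcup B$, where $A$ precedes $B$. It satisfies (H0). It satisfies (H1) because
$$U_A\cap U_B=M\subseteq O_A\cap I_B.$$

**Lemma 2 (gluing).**

*(a) The overlap $\mu$ is a match of $T(P)$ and $T(Q)$ if and only if $Q\circ_\mu P$ satisfies (H2). In that case $T(Q\circ_\mu P)\cong T(Q)\circ_\mu T(P)$.*

*(b) A history whose events are cut into intervals $A<B$ is the gluing of its two restrictions along a unique match.*

*Proof.* (a) The pushout of $\mu$ is $N=O_A\cup I_B$. Let $C=O_A\setminus M$, a set of cells disjoint from $U_B$. Then
$$N=I_B\cup C,\qquad O_E=O_B\cup C.$$
Write the chain of $T(Q)$ as
$$I_B=V_0\supseteq V_1\subseteq V_2\supseteq\cdots\subseteq V_{2n}=O_B.$$

Suppose that it has an extension starting at $N$. We show by induction that $V_i\cup C$ is a subobject and is the $i$-th term of the extension. This holds for $i=0$.

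* At a step $V_i\supseteq V_{i+1}$, the next term is a subobject $D$ of $V_i\cup C$ with $D\cup V_i=V_i\cup C$ and $D\cap V_i=V_{i+1}$. Thus $D=V_{i+1}\cup C$.
* At a step $V_i\subseteq V_{i+1}$, the subobjects $V_i\cup C$ and $V_{i+1}$ have intersection $V_i$. Their pushout is therefore $V_{i+1}\cup C$.

In particular, $O_E=V_{2n}\cup C$ is a subobject.

Conversely, suppose that $O_E$ is a subobject. Since $O_A\cap O_B\subseteq K_B\subseteq V_i$, each
$$V_i\cup C=V_i\cup(O_A\cap O_E)$$
is a subobject. By the square criterion, these subobjects form an extension.

So the required extension of $T(Q)$ exists exactly when $O_E$ is a subobject. By time reversal, that of $T(P)$ exists exactly when $I_E$ is a subobject. Finally, by the definition of $W_t$, the sets $V_i\cup C$ form the chain of $T(Q\circ_\mu P)$ from time $|A|$ onwards. Time reversal identifies the earlier part.

(b) The overlap must be $M=U_A\cap U_B$. This lies in $O_A\cap I_B$ by (H1), and $U=U_A+_MU_B$. It is a match by (a). ∎

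**Proposition 3.** *The functor $P\mapsto T(P)$ is an equivalence from the groupoid of histories with $n$ events to $\mathbf X_n$.*

*Proof.* The case $n=0$ is clear, and a history with one event is a rule together with its pushout. By Lemma 2 and induction, the derivations $T(P)$ are exactly the tracelets, up to isomorphism.

For each cell, the times $t$ at which it lies in $W_t$ form a nonempty interval. Hence
$$(W_0\cup\dots\cup W_{t-1})\cap W_t=D_t,\qquad \bigcup_tW_t=U.$$
By the square criterion, $U$ is the colimit of the chain. So every isomorphism $T(P)\cong T(Q)$ comes from a unique isomorphism $P\cong Q$. ∎

## 3. Shifts reorder the events

Call distinct events $e,f$ *independent* if $S_e\cap S_f\subseteq K_e\cap K_f$. For the restricted version, require $S_e\cap S_f=\varnothing$ instead. Write $e\to f$ if $e<f$ and the two events are not independent.

A *process* is obtained from a history by discarding the events with $S_e=\varnothing$, keeping the relation $\to$, and forgetting the linear order. An isomorphism of processes is an isomorphism of the objects $U$ together with a bijection of events, preserving $I_e$, $O_e$ and $\to$.

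Every linear extension of $\to$ makes a process into a history again. Indeed, (H0) and (H2) do not involve the order, and an independent pair satisfies (H1) in both orders.

**Lemma 4.** *The $\equiv$-classes of tracelets are the isomorphism classes of processes.*

*Proof.* Let $A<B$ be adjacent intervals in a history. By Lemma 2, they are composed along $M=U_A\cap U_B$. A full shift applies exactly when $M\subseteq K_A\cap K_B$, and a restricted shift exactly when $M=\varnothing$. In each version, this says that every event of $A$ is independent of every event of $B$.

The shifted composite is glued along the same monos $U_A\leftarrow M\to U_B$. It therefore has the same object, events, input and output. Only the order of the two blocks changes, so shifts preserve the process. Adjoining a trivial rule also preserves it.

Conversely, trivial steps are independent of all others, so they can be shifted to the end and removed. It remains to connect two linear extensions of $\to$ by shifts. If they differ, some pair adjacent in the first is ordered oppositely in the second. That pair is independent, and exchanging it reduces the number of inversions. ∎

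Matches and gluing are well defined on processes, because $I_A$, $O_A$ and (H2) do not involve the order. In $Q\circ_\mu P$, each dependent pair with one event in each factor is directed from $P$ to $Q$.

Join two events of a process when they touch a common cell. The connected components of this graph are the *components* of the process. A *splitting* is an ordered partition $E=F\sqcup G$ with $U_F\cap U_G=\varnothing$, where empty parts are allowed. Equivalently, it is a choice of a subset of the components.

By Lemma 1 and the square criterion, a splitting gives $P=P|_F\sqcup P|_G$. Thus the primitive processes are those with exactly one component, and every process is uniquely a disjoint union of primitive ones.

## 4. The decomposition space: proof of part 1

A *$k$-layering* of a process is a map $\lambda:E\to\{1,\dots,k\}$ such that $e\to f$ implies $\lambda(e)\le\lambda(f)$. Listing the layers in turn, each in an order extending $\to$, gives a history cut into $k$ intervals. By the proof of Lemma 4, any two such listings differ by shifts within the layers.

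A morphism out of $U$ is determined on the subobjects $I_e,O_e$, since they cover $U$ and unions are pushouts. Hence $\mathbf Z_k$ is equivalent to the groupoid of $k$-layered processes, and we identify the two.

For a monotone map $\alpha:[m]\to[k]$, the operator $\alpha^*$ restricts to the events with $\alpha(0)<\lambda(e)\le\alpha(m)$, as Lemma 1 permits. It puts $e$ in layer $j$ when
$$\alpha(j-1)<\lambda(e)\le\alpha(j).$$
Thus outer faces remove an outer layer, inner faces merge adjacent layers, and degeneracies insert an empty layer. This is a simplicial groupoid, in the pseudofunctorial sense of [1, 10]. Coherence is automatic, because two representatives of a subobject of $U$ are uniquely isomorphic over $U$.

Recall that a map of ordinals is *active* if it preserves endpoints, and *inert* if it is the inclusion of an interval. A *decomposition space* is a simplicial groupoid that sends pushouts of active maps along inert maps to homotopy pullbacks [9].

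It suffices to check the pushouts of an active $[1]\to[a]$, with $a\ge0$, along an inert $[1]\to[m]$. Indeed, every active map is a composite of maps that subdivide or collapse one edge, so the other squares follow by pasting and cancelling pullbacks. We must therefore show that
$$\mathbf Z_{m-1+a}\longrightarrow\mathbf Z_m\times^h_{\mathbf Z_1}\mathbf Z_a\tag{1}$$
is an equivalence, where $\mathbf Z_m\to\mathbf Z_1$ selects layer $i$.

Active operators change only the layering, so their homotopy fibres are sets of layerings. On these fibres, (1) says that dividing layer $i$ into $a$ layers is the same as choosing an $a$-layering of that layer. This holds because arrows between different old layers impose no new condition. The fibres are finite, and processes have finite automorphism groups, so $\mathbf Z_\bullet$ is locally finite.

The operation $\sqcup$ is the coproduct on objects $U$ and disjoint union on events. It is symmetric monoidal and commutes with every $\alpha^*$. For a monoidal decomposition space, the product and unit must also be cartesian on active maps [9]. They are: a refinement of a layering of $P\sqcup Q$ is a pair of refinements, and the empty process has exactly one $k$-layering for each $k$.

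Finally, an isomorphism of layered processes is a bijection of their components together with isomorphisms between corresponding components. So $\mathbf Z_k$ is the free symmetric monoidal groupoid on its primitive objects. Under this equivalence, $\alpha^*$ acts on each member of a family and lists the resulting components. ∎

## 5. The Hopf algebra: proof of parts 2 and 3

An *assembly* of processes $P_1,\dots,P_k$ is a $k$-layered process with an isomorphism from its $i$-th layer to $P_i$ for each $i$. Assemblies form the homotopy fibre of $\mathbf Z_k\to\mathbf Z_1^k$. They have no nontrivial automorphisms, because the layers cover $U$. Write $\mathcal A(P_1,\dots,P_k)$ for a set of representatives of their isomorphism classes.

By Lemma 2, $\mathcal A(P,Q)$ is in bijection with the set of matches. The operations in the theorem are therefore
$$Q\diamond P=\sum_{R\in\mathcal A(P,Q)}R,\qquad 
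\Delta R=\sum_{\text{splittings }(F,G)}R|_F\otimes R|_G.$$
The unit is the empty process, and the counit is its coefficient.

**Incidence algebra.** The first sum is pullback followed by pushforward along $\mathbf Z_1\times\mathbf Z_1\leftarrow\mathbf Z_2\to\mathbf Z_1$. This is the incidence product, with the later factor written on the left. The second sum runs over the homotopy fibre of $\sqcup:\mathbf Z_1\times\mathbf Z_1\to\mathbf Z_1$, so it is the coproduct induced by the monoidal structure.

To compare with convolution of functions, let $m$ be the number of assemblies in $\mathcal A(P,Q)$ with underlying process isomorphic to $R$. Let $c$ be the number of 2-layerings of $R$ with layers isomorphic to $P$ and $Q$, in that order. The group $\operatorname{Aut}R$ acts freely on the assembly structures on $R$, so
$$m\,|\operatorname{Aut}R|=c\,|\operatorname{Aut}P|\,|\operatorname{Aut}Q|.$$
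Over a field of characteristic zero, $P\mapsto|\operatorname{Aut}P|\,1_P$ thus identifies $H$ with the convolution algebra of finitely supported functions.

**Associativity.** The first two layers of an assembly of $P_1,P_2,P_3$ are isomorphic to exactly one $R\in\mathcal A(P_1,P_2)$, in exactly one way. The analogous statement holds for the last two layers. So (1) gives bijections
$$\coprod_{R\in\mathcal A(P_1,P_2)}\mathcal A(R,P_3)\ \cong\ \mathcal A(P_1,P_2,P_3)\ \cong\coprod_{R\in\mathcal A(P_2,P_3)}\mathcal A(P_1,R).$$
They preserve the underlying process, so $\diamond$ is associative.

**The Hopf axioms.** The coproduct distributes the components between two factors, so it is coassociative, cocommutative and counital.

The terms of $\Delta(Q\diamond P)$ are indexed by assemblies of $P,Q$ equipped with a splitting. By restriction, such data give splittings $P=P'\sqcup P''$ and $Q=Q'\sqcup Q''$, an assembly of $P',Q'$, and an assembly of $P'',Q''$. Disjoint union is the inverse construction. The latter data index the terms of $\Delta Q\diamond\Delta P$, so
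$$\Delta(Q\diamond P)=\Delta Q\diamond\Delta P.$$

Both operations respect the grading by the number of events, and degree zero is spanned by the unit. Hence the counit is multiplicative, and $H$ is a connected graded bialgebra. The usual recursion on degree gives its antipode.

**The filtration.** If $M\ne\varnothing$, a cell of $M$ is touched by an event of $P$ and by an event of $Q$. Gluing along $M$ then joins two components. Hence
$$Q\diamond P=Q\sqcup P+(\text{terms with fewer components than }Q\sqcup P).\tag{2}$$
Also, $\Delta$ preserves the total number of components. So the spans of the processes with at most $n$ components form a connected bialgebra filtration. This proves part 2.

**The enveloping algebra.** If $P,Q$ are primitive, the leading terms in (2) cancel in their commutator, and every remaining term has one component. So $L$ is a Lie subalgebra. Since $\Delta P=P\otimes1+1\otimes P$ for primitive $P$, the induced map $\varphi:\mathcal U(L)\to H$ is a morphism of Hopf algebras.

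Totally order the primitive classes. The monomials $P_1\cdots P_n$ with $P_1\le\dots\le P_n$ span $\mathcal U(L)$, because exchanging adjacent factors changes a monomial by shorter ones. By (2),
$$\varphi(P_1\cdots P_n)=P_1\sqcup\dots\sqcup P_n+(\text{terms with fewer than }n\text{ components}).$$
The leading terms run through the basis of $H$ exactly once. By unitriangularity, these images form a basis of $H$. A linear map that takes a spanning family to a basis is an isomorphism. This proves part 3. ∎

## 6. The decomposition space of rules: proof of part 4

Identify $\mathbf X_n$ with the groupoid of histories having $n$ events. Let $A$ be an interval of events in a history $P$. We allow an empty interval at a specified position.

Define the *contraction* $P/A$ by replacing $A$ with one event $*$, where $(I_*,O_*)=(I_A,O_A)$, and replacing $U$ with $U'=S_*\cup U_{E\setminus A}$. The cells of $U_A\setminus S_*$ are both created and deleted within $A$. By (H1), no other event touches them. Thus
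$$U'\cap U_A=S_*,\qquad U'\cup U_A=U,\qquad\text{that is,}\quad U=U'+_{S_*}U_A.\tag{3}$$

**Lemma 5.** *Consider data $P$ satisfying (H0) and (3), and suppose that $P|_A$ is a history. Then $P$ is a history if and only if $P/A$ is, and they have the same input and output.*

*Proof.* A cell of $U'$ is touched, created or deleted by $*$ exactly when it is respectively touched, created or deleted by some event of $A$. A cell outside $U'$ is touched only within $A$, and is both created and deleted there.

So the never-created cells are the same for $P$ and $P/A$, and so are the never-deleted cells. Moreover, for $f\notin A$, condition (H1) holds between $f$ and $*$ exactly when it holds between $f$ and every event of $A$. Pairs outside $A$ are unchanged, and pairs inside $A$ satisfy (H1) by assumption. ∎

For $\alpha:[m]\to[n]$, define $\alpha^*P$ by restricting to $(\alpha(0),\alpha(m)]$ and contracting each interval $(\alpha(j-1),\alpha(j)]$. Contraction preserves input and output, so $\beta^*\alpha^*P$ and $(\alpha\beta)^*P$ consist of the same subobjects of $U$. Hence $\mathbf X_\bullet$ is a simplicial groupoid.

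These are the operators of [1]. By Lemma 2, outer faces remove the first or last factor of a composite. Inner faces replace two steps by their composite rule, and degeneracies insert a trivial rule.

For $\mathbf X_\bullet$, the functor (1) is $P\mapsto(P/A,P|_A)$. An object of its target consists of a history on $U'$ with a specified event $*$, a history on $U_A$, and an isomorphism between the rule of $*$ and the evaluation of the second history. This isomorphism identifies $S_*$ with $I_A\cup O_A$.

Form the pushout (3) and replace $*$ by the events of $A$. The result is a history by Lemma 5. By (3) and the universal property of the pushout, this construction is inverse to (1) up to natural isomorphism. So $\mathbf X_\bullet$ is a decomposition space. ∎
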